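# Riemann–Hilbert problem and the breather front of modulational instability for the sextic nonlinear Schrödinger equation with non-zero boundary conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the sextic nonlinear Schrödinger equation on a background of amplitude $q_0$, for smooth initial data that are constant outside a bounded interval. A Riemann–Hilbert problem gives the global solution, with non-zero reflection and poles of any order. We then determine its long-time behavior at and ahead of the front of modulational instability. The sextic coefficient $\delta$ is assumed to satisfy $\delta q_0^4\notin(-1/1000,\,1/32)$, with at most one further value excluded. The front speed is a min–max value attained at a non-real saddle point. For generic data, however small, the front is an unending train of identical breathers whose eigenvalue and spacing do not depend on the data. We give their positions and phases explicitly, with error $O(t^{-1/2})$. This contrasts with the cubic equation, whose oscillations vanish at the front.

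## 1. Introduction

The focusing nonlinear Schrödinger (NLS) equation
$$iq_t+\tfrac12q_{xx}+|q|^2q=0\tag{1.1}$$
is the standard envelope model for water waves and optical pulses. Zakharov and Shabat [1] showed that it is integrable. Its plane waves are modulationally unstable, so a localized disturbance grows and spreads.

Short pulses call for higher-order dispersion, which the NLS hierarchy supplies without losing integrability. We consider the sextic NLS equation [2]
$$iq_t+\tfrac12q_{xx}+|q|^2q+\delta K_6=0,\qquad\delta\in\mathbb R,\tag{1.2}$$
$$\begin{aligned}K_6={}&q_{xxxxxx}+q^2\big(60\bar q|q_x|^2+50\bar q^2q_{xx}+2\bar q_{xxxx}\big)+10q^3\big(\bar q_x^2+2\bar q\bar q_{xx}\big)+20\bar qq_{xx}^2+20q|q|^6\\&+q\big(12\bar qq_{xxxx}+8q_x\bar q_{xxx}+18\bar q_xq_{xxx}+22|q_{xx}|^2+70\bar q^2q_x^2\big)+10q_x\big(3\bar qq_{xxx}+5\bar q_xq_{xx}+2q_x\bar q_{xx}\big),\end{aligned}$$
with the non-zero boundary conditions (NZBCs)
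$$q(x,t)\to q_\pm e^{i(q_0^2+20\delta q_0^6)t},\qquad x\to\pm\infty,\qquad|q_\pm|=q_0>0.$$

The inverse scattering transform for (1.1) with NZBCs was developed by Biondini and Kovačič [3]. Wu, Tian, Yang and Li [4] set up a Riemann–Hilbert problem (RHP) for (1.2) and solved it without reflection for simple and double poles. Peng and Chen [5] applied the robust transform of Bilman and Miller [6] to (1.2) and obtained rogue waves. These works produce particular solutions, but do not describe the evolution of a general disturbance.

For (1.1), that evolution was found by Biondini and Mantzavinos [7], and with discrete spectrum in [8]. An elliptic wave fills the wedge $|x|<2\sqrt2\,q_0t$. At the edge, Zhang, Geng and Wang [9] showed that the solution is a plane wave up to a Painlevé II correction of order $t^{-1/3}$. Long-time asymptotics with NZBCs have also been studied for the Hirota and fourth-order equations [10, 11]. We know of no such result for (1.2).

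In this work we show that the sextic term changes the nature of the edge. Normalize $q_0=1$. Theorem 5.1 gives a speed $c_*$ and a non-real point $k_*$, depending only on $\delta$, such that a generic disturbance emits breathers with eigenvalue $k_*$ at the positions
$$x_n(t)=c_*t-\frac{2n+1}{4\operatorname{Im}\sqrt{k_*^2+1}}\log t+\mathrm{const}_n,\qquad n=0,1,2,\dots$$
Ahead of this train, the solution resolves into a plane wave and finitely many reflection-less solutions with poles of any order. Those of [4] are the cases of order one and two. The breathers of the train appear even when the data have no eigenvalues.

Several ideas come from earlier work. Logarithmically spaced solitons were found for step-like data by Khruslov and Kotlyarov [12, 13], and were treated by RHP methods in [14, 15]. There the soliton eigenvalue is a spectral endpoint fixed by the boundary values, whereas here it is selected by the dispersion relation. The saddle-point rule for front speeds is the marginal stability criterion reviewed in [16]; see [17] for modulational instability. We use the Deift–Zhou method [18] with a Hermite parametrix, as Claeys and Grava [19] and Bertola and Tovbis [20] did in semiclassical problems.

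The paper is arranged as follows. Section 2 treats direct scattering. Section 3 solves the RHP and describes its reflection-less solutions. Section 4 determines the front speed. Section 5 states and proves the long-time asymptotics, and Section 6 concludes.

## 2. Direct scattering transform

### 2.1. Riemann surface and uniformization coordinate

Replace $q$ by $q_+e^{i(q_0^2+20\delta q_0^6)t}q(q_0x,q_0^2t)$, and write $\delta$ for $\delta q_0^4$. Then $q_+=1$, $|q_-|=1$, and
$$iq_t+\tfrac12q_{xx}+|q|^2q+\delta K_6-(1+20\delta)q=0.\tag{2.1}$$
Throughout, $q(x,0)$ is smooth and equals $q_\pm$ for $\pm x\ge L$.

Equation (2.1) is the compatibility condition of the Lax pair [2, 5]
$$\psi_x=X\psi,\quad\psi_t=T\psi,\qquad X=ik\sigma_3+\begin{pmatrix}0&i\bar q\\iq&0\end{pmatrix},\quad T=[i\omega R]_+.\tag{2.2}$$
Here $\omega=k^2+32\delta k^6+\frac12+10\delta$, and $[\,\cdot\,]_+$ is the polynomial part in $k$. The matrix $R=\sigma_3+O(1/k)$ is the unique formal series with $R_x=[X,R]$ and $R^2=\mathbb I$.

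Let $B=[-i,i]$. Let $\lambda=\sqrt{k^2+1}$ be analytic off $B$ with $\lambda\sim k$, and put $z=k+\lambda$, so that $|z|>1$. On the backgrounds we have $T=pX_\pm$, where
$$p=k+\delta(32k^5-16k^3+12k).$$
The sign of the cubic term agrees with [5] and corrects the one printed in [4]. Set
$$\Omega=\lambda p=\omega+O(k^{-2}),\qquad\Theta=\lambda x+\Omega t,\qquad E_\pm=(1+z^{-2})^{-1/2}\begin{pmatrix}1&-\bar q_\pm/z\\q_\pm/z&1\end{pmatrix},\qquad E=E_+.$$
Then $X_\pm=E_\pm\,i\lambda\sigma_3\,E_\pm^{-1}$, and $\Phi_\pm=E_\pm e^{i\Theta\sigma_3}E_\pm^{-1}=e^{(x+pt)X_\pm}$ is entire in $k$.

We write $F^\#(k)=F(\bar k)^\dagger$, so that $E_\pm^\#=E_\pm^{-1}$. A matrix $F$ is called *regular across $B$* if $FE^{-1}$ extends analytically across $B$, endpoints included.

### 2.2. Jost functions and scattering matrix

At $t=0$, let $\Psi_\pm$ solve $\psi_x=X\psi$ and equal $\Phi_\pm$ for $\pm x\ge L$. These matrices are entire in $k$. The Jost functions $\psi_\pm=\Psi_\pm E_\pm$ are analytic off $B$, and
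$$\psi_+=\psi_-S,\qquad S=\begin{pmatrix}a&-b\\b^\#&a^\#\end{pmatrix},\qquad aa^\#+bb^\#=1.$$
The reflection coefficient is $r=b/a$.

The usual large-$k$ expansions show that $a=1+O(1/k)$ for $\operatorname{Im}k\ge0$, and that $b$ decays faster than any power in every horizontal strip. The function $(1+z^{-2})a$ is analytic in $z\ne0$. Hence $a$ has finitely many zeros in
$$H=\{\operatorname{Im}k\ge0\}\setminus B.$$
We shall use the matrices
$$U=\begin{pmatrix}1&re^{2i\Theta}\\0&1\end{pmatrix},\qquad V=\begin{pmatrix}1&0\\(b^\#/a)e^{-2i\Theta}&1\end{pmatrix}.$$

## 3. Generalized Riemann–Hilbert problem

### 3.1. Formulation and global solvability

Following [5, 6], choose a disc $D=\{|k|<R_0\}$ containing $B$ and all zeros of $a$ in $H$. Orient the two halves of $\partial D$ and the two half-lines of $\mathbb R\setminus D$ from left to right.

**Definition 3.1.** The generalized RHP asks for a matrix $M(x,t;k)$ such that:

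- $M$ is analytic off $B\cup\partial D\cup(\mathbb R\setminus D)$ and regular across $B$;
- $M_+=M_-U$ on the upper semicircle, $M_+=M_-U^\#$ on the lower one, and $M_+=M_-U^\#U$ on $\mathbb R\setminus D$;
- $M\to\mathbb I$ as $k\to\infty$.

**Proposition 3.2.** For all $(x,t)\in\mathbb R^2$ this RHP has a unique solution, and $q=2\lim_{k\to\infty}kM_{21}$ is a smooth solution of (2.1) with the given initial data. There is $C_0$ such that, for every $m$,
$$|q-q_\pm|\le C_m\Big(\frac{1+|t|}{|x|}\Big)^m\qquad\text{when }\pm x\ge C_0(1+|t|),\tag{3.1}$$
and the same holds for all derivatives of $q-q_\pm$. No other smooth solution with these data decays rapidly to $q_\pm$, with its derivatives, locally uniformly in $t$.

*Proof.* We use Zhou's theorem [21]. It applies to a normalized RHP on a contour symmetric about $\mathbb R$, with a smooth unimodular jump that tends rapidly to $\mathbb I$ and has trivial cyclic products at intersections. Such a problem is uniquely solvable if the jumps at conjugate points are adjoint and the jump on $\mathbb R$ is positive definite. The problem for $ME^{-1}$ is of this kind. Its solution is smooth in $(x,t)$, with $\det M=1$ and $M^\#=M^{-1}$.

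The jumps of $\psi=Me^{i\Theta\sigma_3}$ do not depend on $(x,t)$. In $D$, $\psi$ is an analytic matrix times $\Phi_+E$. Hence $\psi_x\psi^{-1}$ and $\psi_t\psi^{-1}$ are entire. Expanding at infinity gives (2.2) with $R=M\sigma_3M^{-1}$, so $q$ solves (2.1).

By the jump relations, $M|_D$ continues to a function $\mu_+$ analytic off $B$. Put $\mu_-=\mu_+e^{i\Theta\sigma_3}S^{-1}e^{-i\Theta\sigma_3}$. In the upper half-plane outside $D$,
$$M=\mu_+U=\mu_-Va^{\sigma_3}.\tag{3.2}$$
At $t=0$ the functions $\mu_\pm=\psi_\pm e^{-i\lambda x\sigma_3}$ produce a solution of the RHP, so the initial data are attained. For any other rapidly decaying solution, evolve $\psi_\pm$ by (2.2). Since $T\to pX_\pm$, the columns $\psi_{+,1}$ and $\psi_{-,2}$ remain Jost solutions for $k\in H$. Thus (3.2) again solves the RHP, which proves uniqueness.

For (3.1), let $\xi'=x/(1+|t|)$ be large. Move the upper semicircle to the three upper sides of the rectangle $|\operatorname{Re}k|\le\xi'^{1/6}$, $0\le\operatorname{Im}k\le R_0$, and move the lower one symmetrically. On the upper contour $|\operatorname{Im}\Omega|\le C|k|^5\operatorname{Im}\lambda$, so $\operatorname{Im}\Theta\ge\frac12x\operatorname{Im}\lambda$. The jump is therefore exponentially close to $\mathbb I$ on the top side. On the other pieces it is $\mathbb I+O(|k|^{-m})$ for all $m$, with $|k|\ge\xi'^{1/6}$. The small-norm estimate gives (3.1) for $x>0$. Derivatives only introduce powers of $k$.

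For $x<0$, use $\mu_-$ in $D$ and $\mu_-V$ in the upper exterior. The matrix
$$\mu_-E_-^{-1}=(\mu_+E^{-1})\,\Phi_+\,(\Psi_+^{-1}\Psi_-)\big|_{t=0}\,\Phi_-^{-1}$$
is analytic across $B$, so the same argument applies with $E_-$ and $V$. ∎

### 3.2. Reflection-less potential

Let $g$ be meromorphic near finitely many points $k_j\notin B$ with $\operatorname{Im}k_j>0$, and let it have poles of orders $m_j$ there. Denote by $W[g]$ the meromorphic matrix with the following properties:

- it is regular across $B$, tends to $\mathbb I$ at infinity, and satisfies $W^\#=W^{-1}$;
- its only poles are at $k_j$ and $\bar k_j$;
- $W[g]\begin{pmatrix}1&-g\\0&1\end{pmatrix}$ is analytic at each $k_j$.

Put $q[g]=2\lim kW[g]_{21}$. If $g=F(k)e^{2i\Theta}$, the argument above shows that $q[g]$ solves (2.1). These are the reflection-less solutions. With no poles, $W[g]=E$ and $q[g]=1$.

**Lemma 3.3.** The matrix $W[g]$ exists and is unique. Away from $B$ and its poles it is bounded by a constant depending only on the $k_j$ and $m_j$.

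Suppose $g$ has a single simple pole $k_1$ with residue $C$, and let $z,\lambda$ be evaluated at $k_1$. Then $q[g]=\mathcal Q(Z)$, where
$$\mathcal Q(Z)=\frac{1-\kappa(z^{-2}Z+\bar z^2\bar Z)+(\bar z/z)^2|Z|^2}{1+\kappa(Z+\bar Z)+|Z|^2},\qquad\kappa=\frac{2\operatorname{Im}z}{1+|z|^2}\in(0,1),\qquad Z=\frac{C}{2\kappa\lambda^2}.\tag{3.3}$$

*Proof.* Replace the poles by jumps on small circles and apply Zhou's theorem. The matrix $W[g]E^{-1}$ is rational and unitary on $\mathbb R$. Multiplying it by $\prod(k-k_j)^{m_j}(k-\bar k_j)^{m_j}$ gives a polynomial of fixed degree with prescribed norm on $\mathbb R$. Its coefficients are therefore bounded.

For one pole, let $D_\Pi=\mathbb I+\frac{k_1-\bar k_1}{k-k_1}\Pi$, where $\Pi$ is an orthogonal projection of rank one. Put $n_1=(z,1)^T$ and $n_2=(-1,\bar z)^T$, and let $\Pi_0$ project onto $n_1$. The matrix $W=D_\Pi D_{\Pi_0}^{-1}E$ has the required symmetry, and its first column is analytic at $k_1$. If $e_1,e_2$ are the columns of $E$, the residue condition reads
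$$\Pi\Big[(\mathbb I-\Pi_0)(e_2-Ce_1')-\frac{Ce_1}{k_1-\bar k_1}\Big]_{k=k_1}=0.$$
We have $\det(e_1,e_2)=1$ and $\det(e_1,e_1')=-1/(2\lambda^2)$. So the vector in brackets is proportional to
$$(1+\kappa Z)\,n_2+\frac{2i\lambda\bar zZ}{1+|z|^2}\,n_1,$$
whose squared norm is $1+|z|^2$ times the denominator in (3.3). This determines $\Pi$. Substitution in $q[g]=1+2(k_1-\bar k_1)(\Pi-\Pi_0)_{21}$ gives (3.3). ∎

Formula (3.3) is the known one-breather solution. It satisfies
$$\mathcal Q=1+O(|Z|)\ \ (Z\to0),\qquad\mathcal Q=(\bar z/z)^2+O(|Z|^{-1})\ \ (Z\to\infty),\qquad|\mathcal Q(-1)|=1+2\operatorname{Im}k_1.\tag{3.4}$$

## 4. The phase function and the front speed

### 4.1. Velocity function

For $\xi=x/t$ write $\Theta=t\theta$, where $\theta(k;\xi)=\xi\lambda+\Omega$. Then
$$\theta'=\frac{\mathcal N(k)+\xi k}{\lambda},\qquad\mathcal N=1+2k^2+12\delta(16k^6+8k^4-2k^2+1),$$
$$\operatorname{Im}\theta=(\xi-v)\operatorname{Im}\lambda,\qquad v(k)=-\frac{\operatorname{Im}\Omega}{\operatorname{Im}\lambda}.\tag{4.1}$$
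Thus $v(k)$ is the velocity of a breather with eigenvalue $k$. It extends smoothly to the real axis, where $v=-\mathcal N(k)/k$.

Parametrize $H$ by $z=e^{s+i\varphi}$ with $s>0$ and $0\le\varphi\le\pi$. Then $k=\sinh(s+i\varphi)$, $\lambda=\cosh(s+i\varphi)$, and
$$\Omega=(\tfrac12+15\delta)\sinh2(s+i\varphi)-6\delta\sinh4(s+i\varphi)+\delta\sinh6(s+i\varphi).$$
With $\rho=\sinh s$ and $u=-\cos\varphi$, this gives
$$v=A_0\rho^{-1}+A_1\rho+A_2\rho^3+A_3\rho^5,\tag{4.2}$$
$$\begin{aligned}A_0&=u+\delta u(60-80u^2+32u^4),&A_1&=2u+24\delta u(15-40u^2+24u^4),\\A_2&=96\delta u(5-20u^2+16u^4),&A_3&=64\delta u(1-4u^2)(3-4u^2).\end{aligned}$$
In particular $v=0$ on $i(1,\infty)$.

Define the **front speed** by
$$c_*=\inf_\gamma\max_{k\in\gamma}v(k),\tag{4.3}$$
where $\gamma$ runs over paths in $H$ from the negative to the positive real half-axis. For $\delta=0$ we have $v=u(\rho^{-1}+2\rho)$. Then $c_*=2\sqrt2$ is a critical value of $v$ on the real axis, in agreement with [7]. The next lemma shows that this fails once $\delta$ leaves a small interval.

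**Lemma 4.1.** If $\delta\notin(-1/1000,1/32)$, then $c_*>0$, and $c_*$ exceeds every critical value of $v$ on $\mathbb R\setminus\{0\}$.

*Proof.* Every path in (4.3) meets every curve $u=\mathrm{const}$. We have $A_3=0$ at $u=\pm\frac12$ and at $u=\frac{\sqrt3}2$. At these values, (4.2) and the inequality of the means give
$$c_*^2\ge(1+42\delta)(2+156\delta)\qquad\text{if }\delta\ge0\text{ or }\delta\le-\tfrac1{42},\tag{4.4}$$
and $c_*^2\ge3(1+18\delta)(2-36\delta)$ if $-\frac1{18}\le\delta\le0$. Since $c_*\ge0$, it follows that $c_*>0$. As $v$ is odd on $\mathbb R$, it remains to show that $|\mathcal N/k|<c_*$ at each critical point $k>0$ of $\mathcal N/k$.

Let $\delta\ge1/32$. Then $\mathcal N/k$ is positive and strictly convex, and its minimum is at most its value $3+30\delta$ at $k=\frac12$. By (4.4),
$$c_*^2-(3+30\delta)^2\ge5652\delta^2+60\delta-7>0.$$

Let $\delta\le-1/1000$ and put $y=k^2$. A critical point satisfies
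$$2y-1=12|\delta|f(y),\qquad f=80y^3+24y^2-2y-1.$$
For $y\ge\frac15$ we have $f>0$, so $12|\delta|f-2y+1\ge0.012f-2y+1$. The right side is convex for $y\ge0$, with value $0.037$ and slope $0.028$ at $y=\frac34$. It is therefore positive, and so every critical point has $y<\frac15$.

Next, $-f\le1+2y-24y^2<\frac54(1-2y)$, because $288y^2-54y+3>0$. So a critical point exists only if $|\delta|>\frac1{15}$. At such a point
$$|\mathcal N/k|=|\mathcal N'|=k\,\big|4+|\delta|(48-384y-1152y^2)\big|<\frac{108|\delta|}{\sqrt5}<49|\delta|.$$
On the other hand, (4.4) gives $c_*>\sqrt{27\cdot126}\,|\delta|>58|\delta|$. ∎

### 4.2. The saddle point

**Proposition 4.2.** For every $\delta\notin(-1/1000,1/32)$, with at most one exception in $(-1/12,-1/60)$, the following holds. The polynomial $\mathcal N(k)+c_*k$ has a simple root $k_*$ with
$$\operatorname{Im}k_*>0,\qquad\operatorname{Re}k_*\ne0,\qquad v(k_*)=c_*.$$
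Moreover, some simple arc in $H$ joins the two real half-axes and has $v<c_*$ except at $k_*$. At $k_*$ it passes from one sector of $\{v<c_*\}$ to the opposite one.

*Proof.* **Step 1: critical points.** By (4.1), the critical points of $v$ at level $c_*$ are roots of $\mathcal N+c_*k$. By Lemma 4.1 none of them is real.

For $c>0$, the polynomial $\mathcal N+ck$ has no non-zero imaginary root, and it vanishes at $0$ only if $\delta=-\frac1{12}$, in which case $0$ is a simple root. So the number of roots in each of the half-planes $\pm\operatorname{Re}k>0$ does not depend on $c$. For large $c$, five roots satisfy $k^5\approx-c/(192\delta)$, with three in one half-plane and two in the other. The sixth is near $-\mathcal N(0)/c$.

If a half-plane contains four roots, then $v\to+\infty$ at both ends of its real half-axis. By Lemma 4.1, two of these roots are real when $c=c_*$. Hence each open upper quadrant contains at most one root of $\mathcal N+c_*k$, and that root is simple. The critical points at level $c_*$ are therefore non-degenerate saddles, at most one per quadrant.

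**Step 2: an optimal path.** Regard $v$ as an even function of $\varphi$ on the cylinder $\rho>0$, $\varphi\in\mathbb R/2\pi\mathbb Z$, with the complete metric $d\rho^2/\rho^2+d\varphi^2$. As $\rho\to0$ we have $\rho\,\partial_\rho v=-v+O(\rho)$. As $\rho\to\infty$, the function $v/\rho^5$ converges in $C^1$ to $A_3=-32\delta\sin6\varphi/\sin\varphi$, whose zeros are simple. So $|\nabla v|$ is bounded below on $\{c_*/2\le v\le2c_*\}$ outside a compact set. This is the Palais–Smale condition.

Being semialgebraic, $v$ has finitely many critical values. By the second deformation lemma [22, Ch. I], the gradient flow retracts $\{v\le c_*+\epsilon\}$ onto $\{v\le c_*\}$ for small $\epsilon$. The flow preserves $\varphi=0$ and $\varphi=\pi$. Hence some path in (4.3) lies in $\{v\le c_*\}$. Near each regular point we push it into $\{v<c_*\}$, so that it reaches the level $c_*$ only at saddles.

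**Step 3: one saddle suffices.** Define $c_L$ and $c_R$ as in (4.3), using paths in the closed left or right quadrant from $i(1,\infty)$ to the real axis. Since $v=0$ on $i(1,\infty)$, we have $c_*=\max(c_L,c_R)$. If $c_L\ne c_R$, one half of the optimal path can be replaced by a path in $\{v<c_*\}$. Only one saddle $k_*$ then remains. After removing loops, the path must cross it between opposite sectors, since otherwise the infimum in (4.3) could be lowered.

It remains to examine the case $c_L=c_R$. If $\delta\ge-\frac1{60}$, then $A_0/u\ge0$, and arcs $\rho=\mathrm{const}\to0$ show that $c_R=0$. If $\delta\le-\frac1{12}$, then $A_0/u\le0$ and $c_L=0$.

For $\delta<0$, the function $v/|\delta|$ is the sum of $u(\rho^{-1}+2\rho)/|\delta|$ and a term independent of $\delta$. Hence $c_R/|\delta|$ is non-decreasing in $|\delta|$. Suppose $c_L=c_R$ at some $\delta$. On the left half of the optimal path, $v/|\delta|$ strictly decreases with $|\delta|$ wherever $u>0$, and it vanishes where $u=0$. So $c_L<c_R$ for all larger $|\delta|$. Equality can thus occur only once. ∎

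We call $\delta$ **admissible** if it is covered by Proposition 4.2.

For $\delta\ge1/32$ the description is particularly simple. The point $k_*$ is the root $k(c)$ of $\mathcal N+ck$ in the open left quadrant, taken at the unique $c>\min_{k>0}\mathcal N/k$ where $\operatorname{Im}\theta(k(c);c)=0$. Uniqueness holds because this quantity has $c$-derivative $\operatorname{Im}\lambda>0$.

### 4.3. Steepest descent contours

Let $\delta$ be admissible, and let $\xi\ge c_*$ or $\xi$ close to $c_*$. By Lemma 4.1, $\{v<\xi\}$ meets each real half-axis in an interval. One of these intervals is unbounded. The outer endpoint $k_0=k_0(\xi)$ of the other is a simple zero of $\theta'$, and $v>\xi$ on the half-line beyond it. This half-line is
$$J(\xi)=(-\infty,k_0)\ \text{ if }\delta>0,\qquad J(\xi)=(k_0,\infty)\ \text{ if }\delta<0.$$

Prolong the arc of Proposition 4.2 outwards along the two intervals, and lift it slightly off the real axis. This gives a curve $\Gamma$ from $k_0$ to infinity that passes above $B$ and ends in a horizontal half-line. We choose it to avoid the zeros of $a$ away from $k_0$ and $k_*$. Let $\Gamma'$ be a second curve from $k_0$, running just above $J(\xi)$ in $\{v>\xi\}$ and also ending horizontally. Both are oriented from left to right.

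Let $\mathcal U$ be the union of the unbounded components of $\{k\in H:\operatorname{Im}k>0,\ v>c_*\}$. A bounded component must reach $B$, by the maximum principle for $\operatorname{Im}\theta$, and so it lies below $\Gamma$. The part of $\{v>c_*\}$ below $\Gamma$ is bounded when $\xi=c_*$. For that value of $\xi$, therefore, $\mathcal U$ is exactly the part of $\{v>c_*\}$ above $\Gamma$. Its boundary contains $k_*$ and $\overline{J(c_*)}$.

## 5. Long-time asymptotics

### 5.1. Discrete spectrum and the main theorem

We assume
$$a\ne0\ \text{ on }\partial\mathcal U,\qquad b(k_*)\ne0.\tag{A}$$
Proposition 5.3 shows that (A) is generic. It permits eigenvalues of any multiplicity, as well as spectral singularities on $B$ and on $\mathbb R\setminus\overline{J(c_*)}$.

Let $k_j$ be the zeros of $a$ in $\mathcal U$, with multiplicities $m_j$. For $k_1\in H$ with $z_1=z(k_1)$, put
$$\beta(k;k_1)=\frac{(z-z_1)(\bar z_1z+1)}{(z-\bar z_1)(z_1z+1)}.$$
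For $\xi_0\ge c_*$ and $\xi$ near $\xi_0$, define the partial trace formula
$$d(k)=\prod_{v(k_j)>\xi_0}\beta(k;k_j)^{m_j}\;\exp\Big(\frac{\lambda(k)}{2\pi i}\int_{J(\xi)}\frac{\log|a(s)|^2}{\lambda(s)(s-k)}\,ds\Big).\tag{5.1}$$
It satisfies $d^\#=1/d$, $d_+=|a|^2d_-$ on $J(\xi)$, and $d_+d_-=1$ on $B$. Its value at infinity gives the partial theta condition
$$d_\infty^2=\exp\Big(\frac i\pi\int_{J(\xi)}\frac{\log|a|^2}{\lambda}\,ds-4i\sum_{v(k_j)>\xi_0}m_j\arg z(k_j)\Big).$$

Let $\lambda_*,z_*,\kappa_*$ and $\mathcal Q$ be taken at $k_*$. Define $\eta$ by
$$\eta^2=-i\,\frac{\mathcal N'(k_*)+c_*}{\lambda_*},$$
with the sign for which $\Gamma$ can cross $k_*$ in the direction $1/\eta$. Finally, put
$$\chi=\frac1{2i\kappa_*\lambda_*^2\eta},\qquad\ell(t)=\frac{\log t}{2\operatorname{Im}\lambda_*}.$$
The numbers $c_*$, $k_*$ and $\chi$ depend only on $\delta$.

**Theorem 5.1.** Let $\delta$ be admissible and assume (A). The following hold as $t\to+\infty$.

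**(i) At the front.** For every $N\ge1$, uniformly for $-N\ell(t)\le x-c_*t\le\ell(t)$,
$$q(x,t)=d_\infty^2\prod_{n=0}^{N-1}\mathcal Q(Z_n)+O(t^{-1/2}),\tag{5.2}$$
$$Z_n=-\frac{n!}{2^{n+1}\sqrt\pi}\Big(\frac{\chi}{\sqrt t}\Big)^{2n+1}r(k_*)\,d(k_*)^2\,e^{2i\Theta(x,t;k_*)}.\tag{5.3}$$
Here $d$ is taken at $\xi=\xi_0=c_*$.

**(ii) Ahead of the front.** For every $\xi_0\ge c_*$, uniformly for $\xi=x/t$ near $\xi_0$ with $x\ge c_*t+\ell(t)$,
$$q(x,t)=d_\infty^2\;q\big[rd^2e^{2i\Theta}\big]+O(t^{-1/2}).\tag{5.4}$$
The reflection-less solution is formed with those $k_j$ for which $v(k_j)=\xi_0$. It equals $1$ if there are none.

Together with (3.1), this describes $q$ on the whole half-line $x\ge c_*t-N\ell(t)$. The left front follows from the symmetry $x\mapsto-x$ of (2.1).

### 5.2. Deformation of the RHP

Draw small discs around the zeros of $a$ above $\Gamma$. Call a disc *fast* if its center appears in the product (5.1), and *slow* otherwise. In the upper half-plane, define
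$$W=d_\infty^{\sigma_3}\times\begin{cases}\mu_+d^{-\sigma_3}&\text{below }\Gamma\text{ and in the slow discs},\\\mu_-(a/d)^{\sigma_3}&\text{below }\Gamma'\text{ and in the fast discs},\\\mu_+Ud^{-\sigma_3}=\mu_-V(a/d)^{\sigma_3}&\text{elsewhere}.\end{cases}$$
Extend it to the lower half-plane by $W^\#=W^{-1}$.

The matrix $W$ has no poles, since $a/d$ is analytic and non-zero in the fast discs. It has no jump on $\mathbb R$, since $a/d_+=1/(a^\#d_-)$ on $J(\xi)$. It is regular across $B$, because
$$Ed^{-\sigma_3}E^{-1}=\frac{d+d^{-1}}2\,\mathbb I-\frac{d-d^{-1}}{2i\lambda}\,X_+$$
has no jump on $B$ and has removable singularities at $\pm i$. By (3.2) and the decay of $b$,
$$W\to\mathbb I\quad(k\to\infty),\qquad q=2d_\infty^2\lim_{k\to\infty}kW_{21}.\tag{5.5}$$

Orient the circles clockwise. The jumps of $W$ in the upper half-plane are
$$\begin{pmatrix}1&rd^2e^{2i\Theta}\\0&1\end{pmatrix}\ \text{on }\Gamma\text{ and the slow circles},\qquad\begin{pmatrix}1&0\\ab^\#d^{-2}e^{-2i\Theta}&1\end{pmatrix}\ \text{on }\Gamma'\text{ and the fast circles}.\tag{5.6}$$
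By (4.1) they are exponentially close to $\mathbb I$ in $L^1\cap L^\infty$, with three exceptions:

- a neighborhood of $k_0$;
- a neighborhood of $k_*$, if $\xi_0=c_*$;
- the circles with $v(k_j)=\xi_0$, which by (A) are absent if $\xi_0=c_*$.

### 5.3. The real stationary point and the proof of (ii)

We use the parabolic cylinder model [18, 23]. For $r_0\in\mathbb C$ put $\nu=\frac1{2\pi}\log(1+|r_0|^2)$. There is a unimodular matrix $P^{\rm pc}(\zeta)$, analytic off the rays $\arg\zeta=\pm\frac\pi4,\pm\frac{3\pi}4$, whose jumps on the rays $\frac\pi4$ and $\frac{3\pi}4$ are respectively
$$\begin{pmatrix}1&r_0\zeta^{2i\nu}e^{i\zeta^2/2}\\0&1\end{pmatrix},\qquad\begin{pmatrix}1&0\\\frac{\bar r_0}{1+|r_0|^2}\zeta^{-2i\nu}e^{-i\zeta^2/2}&1\end{pmatrix}.$$
The jumps on the lower rays are the adjoint ones, and all rays are oriented from left to right. The matrix is bounded and equals $\mathbb I+O(1/\zeta)$, uniformly for bounded $r_0$.

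Let $\delta>0$, so that $\theta''(k_0)>0$. The case $\delta<0$ reduces to this one locally by passing to $\overline{W(-\bar k)}$. In a fixed disc around $k_0$, set $\zeta^2=4t(\theta-\theta(k_0))$ and place $\Gamma,\Gamma'$ along the rays. From (5.1),
$$d=d_0\,(k-k_0)^{i\nu}\big(1+O(|k-k_0||\log|k-k_0||)\big),\qquad|d_0|=1,\qquad\nu=\tfrac1{2\pi}\log(1+|r(k_0)|^2).$$
Also $ab^\#=r^\#/(1+rr^\#)$. So for a suitable $r_0$ with $|r_0|=|r(k_0)|$, the jumps (5.6) differ from those of $P^{\rm pc}$ by
$$O\big(|k-k_0|\,|\log|k-k_0||\,e^{-ct|k-k_0|^2}\big).$$
This difference is $O(t^{-1/2}\log t)$ in $L^\infty$, and $O(t^{-1/2})$ in $L^1$ and $L^2$. On the boundary of the disc, $P^{\rm pc}=\mathbb I+O(t^{-1/2})$.

Let $W^{\rm out}=W[rd^2e^{2i\Theta}]$, with the poles specified in (ii). Inside the circles around these poles, modify it so that it has exactly the jumps (5.6) there. Let $W^{\rm app}$ equal $W^{\rm out}P^{\rm pc}$ in the disc at $k_0$, and $W^{\rm out}$ elsewhere.

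The error $\mathcal E=W(W^{\rm app})^{-1}$ is analytic across $B$ and across those circles. By Lemma 3.3, $W^{\rm out}$ is uniformly bounded on all the remaining contours. If $\xi_0=c_*$, then on $\Gamma$ near $k_*$ we have
$$|e^{2i\Theta}|\le e^{-2\ell(t)\operatorname{Im}\lambda}\le t^{-1/2}.$$
The jump $\mathbb I+w$ of $\mathcal E$ therefore satisfies
$$\|w\|_\infty=O(t^{-1/2}\log t),\qquad\|w\|_1+\|w\|_2=O(t^{-1/2}).\tag{5.7}$$
The contours vary in a compact smooth family, so their Cauchy operators are uniformly bounded on $L^2$. By the Neumann series, the coefficient of $1/k$ in $\mathcal E$ is $O(\|w\|_1+\|w\|_2^2)=O(t^{-1/2})$. With (5.5), this proves (5.4). ∎

### 5.4. The complex saddle point and the proof of (i)

Write $x=c_*t-\vartheta\,\ell(t)$ with $-1\le\vartheta\le N$. Choose $n\in\{0,\dots,N-1\}$ with $n\le\vartheta\le n+1$, or $n=0$ if $\vartheta<0$. Since $\theta(k_*;c_*)$ is real,
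$$|Z_m|\asymp t^{\vartheta-m-1/2}.\tag{5.8}$$

Let $k_s=k_*+O(t^{-1}\log t)$ be the simple zero of $\theta'(\cdot\,;\xi)$ near $k_*$. In a fixed disc around $k_s$, define a conformal coordinate by
$$\zeta^2=-2it\big(\theta(k)-\theta(k_s)\big),\qquad\zeta'(k_s)=\sqrt t\,\eta_s,\qquad\eta_s\to\eta.$$
Place $\Gamma$ along the real $\zeta$-axis in this disc.

Put $\beta=\beta(\cdot\,;k_s)$ and repeat Section 5.2 with $d\beta^n$ in place of $d$. All estimates away from $k_s,\bar k_s$ remain valid. Near $k_s$, the matrix $W\beta^{n\sigma_3}$ is bounded, and the jump of $W$ has upper right entry
$$f\beta^{2n}e^{-\zeta^2},\qquad f=rd^2e^{2it\theta(k_s)}.$$
By (A), $f$ is analytic and non-zero in the disc.

Let $H_n$ be the monic Hermite polynomials, with squared norms $h_n=\sqrt\pi\,n!/2^n$. Let $\mathcal C$ be the Cauchy transform on $\mathbb R$. The matrix [24]
$$Y_n=\begin{pmatrix}H_n&\mathcal C(H_ne^{-\zeta^2})\\-\frac{2\pi i}{h_{n-1}}H_{n-1}&-\frac{2\pi i}{h_{n-1}}\mathcal C(H_{n-1}e^{-\zeta^2})\end{pmatrix},$$
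whose second row is $(0,1)$ when $n=0$, has the upper triangular jump with entry $e^{-\zeta^2}$. By orthogonality and parity,
$$Y_n\zeta^{-n\sigma_3}=\begin{pmatrix}1+O(\zeta^{-2})&-\frac{h_n}{2\pi i\zeta}\big(1+O(\zeta^{-2})\big)\\O(\zeta^{-1})&1+O(\zeta^{-2})\end{pmatrix}.\tag{5.9}$$
Define
$$G=f^{1/2}(\beta/\zeta)^n,\qquad P=G^{\sigma_3}Y_n\zeta^{-n\sigma_3}G^{-\sigma_3},\qquad g=-\frac{h_nG^2}{2\pi i\zeta},\qquad\Delta=\begin{pmatrix}1&g\\0&1\end{pmatrix}.$$
The matrix $P$ has exactly the jump of $W$ in the disc, and $P\beta^{n\sigma_3}$ is bounded. Hence $WP^{-1}$ is analytic there.

On the boundary of the disc, $|\zeta|\asymp t^{1/2}$ and $|g|\asymp\varepsilon:=t^{\vartheta-n-1/2}$. So (5.9) gives
$$\Delta^{-1}P-\mathbb I=\begin{pmatrix}O(1/t)&O(\varepsilon/t)\\O(1/(t\varepsilon))&O(1/t)\end{pmatrix}=O(t^{-1/2}).\tag{5.10}$$
The last equality uses the choice of $n$. We always have $\varepsilon\le t^{1/2}$. If $n\ge1$, then also $\varepsilon\ge t^{-1/2}$. If $n=0$, the lower left entry vanishes.

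The function $g$ has a simple pole at $k_s$. Take $W^{\rm out}=W[g]$, so that $W^{\rm out}\Delta^{-1}$ is analytic in the disc. Let $W^{\rm app}$ be $W^{\rm out}\Delta^{-1}P$ in this disc, its reflection in the conjugate disc, $W^{\rm out}P^{\rm pc}$ near $k_0$, and $W^{\rm out}$ elsewhere.

Then $\mathcal E=W(W^{\rm app})^{-1}$ is analytic inside the discs at $k_s$ and $\bar k_s$. On the boundary of the first, its jump is $W^{\rm out}\Delta^{-1}P\,(W^{\rm out})^{-1}$. By Lemma 3.3, $W^{\rm out}$ is bounded there however large the residue of $g$ is. Thus (5.10) and Section 5.3 again give (5.7), and
$$q=d_\infty^2\,\beta(\infty)^{2n}\,q[g]+O(t^{-1/2}).\tag{5.11}$$

It remains to evaluate (5.11). With $z,\lambda,\kappa$ taken at $k_s$, we have $\beta(\infty)=\bar z/z$ and $\beta'(k_s)=1/(2i\kappa\lambda^2)$. By Lemma 3.3, $q[g]$ is the breather with eigenvalue $k_s$ and parameter
$$Z=\frac{\operatorname{Res}_{k_s}g}{2\kappa\lambda^2}=-\frac{h_n}{2\pi}\,f(k_s)\Big(\frac{\beta'(k_s)}{\sqrt t\,\eta_s}\Big)^{2n+1}.$$
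Since $k_s$ is a stationary point, $t\theta(k_s;\xi)=\Theta(k_*)+O(t^{-1}\log^2t)$. The other factors depend smoothly on $\xi$. Therefore $Z=Z_n\big(1+O(t^{-1}\log^2t)\big)$.

The function (3.3) is uniformly Lipschitz in $\log Z$ and in the eigenvalue, so
$$q=d_\infty^2\,(\bar z_*/z_*)^{2n}\,\mathcal Q(Z_n)+O(t^{-1/2}).$$
Finally, (3.4) and (5.8) give $\mathcal Q(Z_m)=(\bar z_*/z_*)^2+O(t^{-1/2})$ for $m<n$, and $\mathcal Q(Z_m)=1+O(t^{-1/2})$ for $m>n$. This proves (5.2). ∎

### 5.5. Dynamic behavior of the breather train

**Corollary 5.2.** Under the assumptions of Theorem 5.1, the $n$th breather is centered, in the sense that $|Z_n|=1$, at
$$x_n(t)=c_*t-\frac{2n+1}{4\operatorname{Im}\lambda_*}\log t+\frac1{2\operatorname{Im}\lambda_*}\log\frac{n!\,|\chi|^{2n+1}\,|r(k_*)d(k_*)^2|}{2^{n+1}\sqrt\pi}.$$
The spacing does not depend on the initial data:
$$x_n(t)-x_{n+1}(t)=\frac1{2\operatorname{Im}\lambda_*}\log\frac{2t}{(n+1)|\chi|^2}.$$
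For each $n$, the amplitude $|q(x_n(t),t)|$ tends to $1+2\operatorname{Im}k_*$ along a sequence $t\to\infty$.

*Proof.* The first two formulas follow from (5.3). Along $x=x_n(t)$,
$$\arg Z_n=2\theta(k_*;c_*)\,t-\frac{(2n+1)\operatorname{Re}\lambda_*}{2\operatorname{Im}\lambda_*}\log t+\mathrm{const}.$$
This is unbounded because $\operatorname{Re}\lambda_*\ne0$. Hence $Z_n=-1$ at arbitrarily large times, and (3.4) applies. ∎

**Proposition 5.3.** For fixed $L$, condition (A) is stable under uniformly small perturbations of the data. Any data can be made to satisfy (A) by an arbitrarily small perturbation in $C_c^\infty(L,L+1)$.

Moreover, let $q(x,0)=1+\epsilon w(x)$ with $w\in C_c^\infty$ and
$$\int e^{-2i\lambda_*x}\big(\bar w-z_*^{-2}w\big)\,dx\ne0.$$
Then, for all small $\epsilon\ne0$, condition (A) holds and $a$ has no zeros in $\mathcal U$.

*Proof.* The set $\overline{\mathcal U}$ stays away from $B$, so $a$ depends continuously on the data, uniformly on $\overline{\mathcal U}$. This gives stability.

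Adding a perturbation $w$ supported where $q=1$, to the right of the original disturbance, multiplies $S$ on the right by $\mathbb I+S^{(1)}+O(w^2)$. Here
$$S^{(1)}_{21}=\frac{-i}{1+z^{-2}}\int e^{2i\lambda x}(w-z^{-2}\bar w)\,dx,\qquad S^{(1)}_{12}=\frac{-i}{1+z^{-2}}\int e^{-2i\lambda x}(\bar w-z^{-2}w)\,dx.$$
Taking $S=\mathbb I$ proves the last assertion.

Since $|z|>1$, both real-linear functionals map onto $\mathbb C$. If $b(k_*)=0$, then $a(k_*)\ne0$, and the first variation $-aS^{(1)}_{12}$ makes $b(k_*)$ non-zero. At each zero of $a$ we have $b\ne0$, so the first variation $-bS^{(1)}_{21}$ of $a$ maps onto $\mathbb C$. The set $\partial\mathcal U$ is a finite union of arcs. In a suitable finite-dimensional family of small perturbations, those for which $a$ vanishes on $\partial\mathcal U$ therefore have measure zero. ∎

## 6. Conclusions and discussions

We have solved the Cauchy problem for the sextic NLS equation with NZBCs, for compactly supported disturbances, and found its long-time behavior at and ahead of the instability front. The simple-pole and double-pole solutions of [4], and their analogues of any order, describe the eigenvalues that outrun the front. The front itself is generated by the reflection coefficient. An arbitrarily small generic disturbance produces infinitely many copies of one breather, of peak height $1+2\operatorname{Im}k_*$. The speed, eigenvalue and spacing of the train are fixed by $\delta q_0^4$, and the data enter through one complex constant and an overall phase.

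Three questions are left open. We do not describe the interior of the wedge beyond a logarithmic distance from the front. We do not treat the possible exceptional value of $\delta$, at which two saddles are equally relevant. Finally, some interval around $\delta=0$ must be excluded or treated differently, since the cubic equation has no breather front [7, 9]. We do not claim that the endpoints $-1/1000$ and $1/32$ are optimal.

## References

1. V. E. Zakharov, A. B. Shabat, Sov. Phys. JETP 34 (1972) 62–69.
2. A. Ankiewicz, D. J. Kedziora, A. Chowdury, U. Bandelow, N. Akhmediev, Phys. Rev. E 93 (2016) 012206.
3. G. Biondini, G. Kovačič, J. Math. Phys. 55 (2014) 031506.
4. X. Wu, S.-F. Tian, J.-J. Yang, Z.-Q. Li, arXiv:2008.07778.
5. W. Peng, Y. Chen, arXiv:2103.14296.
6. D. Bilman, P. D. Miller, Comm. Pure Appl. Math. 72 (2019) 1722–1805.
7. G. Biondini, D. Mantzavinos, Comm. Pure Appl. Math. 70 (2017) 2300–2365.
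8. G. Biondini, S. Li, D. Mantzavinos, Comm. Math. Phys. 382 (2021) 1495–1577.
9. H. Zhang, X. Geng, K. Wang, arXiv:2606.29156.
10. S. Chen, Z. Yan, B. Guo, Math. Phys. Anal. Geom. 24 (2021) 17.
11. W. Peng, Y. Chen, arXiv:2207.07849.
12. E. Ya. Khruslov, Mat. Sb. 99 (1976) 261–281.
13. V. P. Kotlyarov, E. Ya. Khruslov, Theor. Math. Phys. 68 (1986) 751–761.
14. M. Bertola, A. Minakov, arXiv:1711.02362.
15. V. Kotlyarov, A. Minakov, J. Math. Phys. 60 (2019) 123501.
16. W. van Saarloos, Phys. Rep. 386 (2003) 29–222.
17. A. M. Kamchatnov, D. V. Shaykin, arXiv:2106.14380.
18. P. Deift, X. Zhou, Ann. of Math. 137 (1993) 295–368.
19. T. Claeys, T. Grava, arXiv:0911.5686.
20. M. Bertola, A. Tovbis, arXiv:0909.3264.
21. X. Zhou, SIAM J. Math. Anal. 20 (1989) 966–986.
22. K.-C. Chang, *Infinite Dimensional Morse Theory and Multiple Solution Problems*, Birkhäuser, 1993.
23. M. Borghese, R. Jenkins, K. D. T.-R. McLaughlin, Ann. Inst. H. Poincaré Anal. Non Linéaire 35 (2018) 887–920.
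24. A. S. Fokas, A. R. Its, A. V. Kitaev, Comm. Math. Phys. 147 (1992) 395–430.
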